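\documentclass[reqno,10pt]{amsart}

\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\EE}{{\mathbb{E}}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[The Blaschke--Santal\'o inequality for sections]{The Blaschke--Santal\'o inequality for sections and projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove
\begin{align*}
\vol_k(K\cap E)\,\vol_k(K^\circ|E)\leq \frac{C\kappa_k^2}{\sqrt{\mu\log\mu}}\left(\frac{n+1}{k}\right)^k
\end{align*}
whenever $K\subset\R^n$ is a convex body whose centroid or Santal\'o point is the origin, and $E$ is a subspace of dimension $1\leq k\leq n-1$. Here $\mu=\min\{k,n-k\}+1$, $\kappa_k$ is the volume of the $k$-dimensional unit ball, and $C$ is an absolute constant. For every $n$ and $k$ the bound is attained up to an absolute factor. For maximal sections of a centered body we obtain the exact inequality
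\begin{align*}
\max_{x\in E^\perp}\vol_k\big(K\cap(x+E)\big)\,\vol_k(K^\circ|E)\leq\kappa_k^2\left(\frac{n+1}{k+1}\right)^k .
\end{align*}
We also find the best constant in the comparison between the convex intersection body and the cross-section body.
\end{abstract}

\maketitle

\section{Introduction}

The Blaschke--Santal\'o inequality says that a convex body and its polar cannot both be large. Let $K\subset\R^n$ be a convex body with the origin $o$ in its interior. Its {\it polar} and its {\it volume product} are
\begin{align*}
K^\circ:=\{x:\langle x,y\rangle\leq 1\mbox{ for all }y\in K\},\qquad P(K):=\vol_n(K)\vol_n(K^\circ).
\end{align*}
Call $K$ {\it centered} if its centroid is $o$. If $K$ or $K^\circ$ is centered, then
\begin{align}\label{BS}
P(K)\leq\kappa_n^2,
\end{align}
with equality exactly for centered ellipsoids; see \cite{MP}. Every convex body has a translate whose polar is centered, obtained by moving its {\it Santal\'o point} to the origin.

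Let $E$ be a $k$-dimensional subspace, $1\leq k\leq n-1$, and write $K|E$ for the orthogonal projection of $K$ onto $E$. Polars and volume products of subsets of $E$ are taken in $E$, so that $(K\cap E)^\circ=K^\circ|E$. When $K=-K$, inequality (\ref{BS}) applies to all sections and projections of $K$. This fails for centered bodies, whose sections and projections need not be centered. How large is
\begin{align*}
M(n,k):=\sup\big\{P(K\cap E),\,P(K|E)\ :\ K\subset\R^n\mbox{ centered},\ \dim E=k\big\}\,?
\end{align*}
By duality, the supremum is the same for bodies with Santal\'o point $o$.

Inequalities of this type were considered by Klartag and Milman \cite{KM}, and were developed by Vritsiou \cite{V} in order to construct regular $M$-ellipsoids for non-symmetric bodies. The subject is taken up again in Section 5.4 of the recent preprint \cite{RH}. It is known that $M(n,k)^{1/k}$ has the order $(n/k)\kappa_k^{2/k}$. Such a statement determines $M(n,k)$ only up to a factor exponential in $k$.

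One gets closer with Gr\"unbaum's inequality for sections, due to Myroshnychenko, Stephen, and Zhang \cite{MSZ}. For centered $K$, a unit vector $\theta\in E$, and $\theta^+:=\{y:\langle y,\theta\rangle\geq0\}$, it reads
\begin{align}\label{MSZ}
\frac{\vol_k(K\cap E\cap\theta^+)}{\vol_k(K\cap E)}\geq\left(\frac{k}{n+1}\right)^k .
\end{align}
Throughout, put
\begin{align*}
\mu:=\min\{k,n-k\}+1 .
\end{align*}
Combined with an argument of Fradelizi, Meyer, and Yaskin \cite{FMY}, inequality (\ref{MSZ}) gives $M(n,k)\leq\kappa_k^2\big(\frac{n+1}{k}\big)^k$. The standard equality case of (\ref{MSZ}), in which $K\cap E$ is a circular cone, falls short of this bound by a factor of order $\mu$; see Remark \ref{cones}.

We show that neither estimate has the right order. In fact,
\begin{align}\label{answer}
\frac{c\,\kappa_k^2}{\sqrt{\mu\log\mu}}\left(\frac{n+1}{k}\right)^k\leq M(n,k)\leq\frac{C\kappa_k^2}{\sqrt{\mu\log\mu}}\left(\frac{n+1}{k}\right)^k
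\end{align}
for all $n$ and $k$, with absolute constants $c,C>0$; see Corollary \ref{product}. We do not find the exact value of $M(n,k)$, and we make no attempt to optimize $c$ and $C$. When the central section is replaced by the largest parallel section, we do find the exact constant; see Corollary \ref{exact}.

The method comes from \cite{MSZ}, where it was adapted from work of Meyer, Nazarov, Ryabogin, and Yaskin \cite{MNRY}. The tail volumes of parallel slices have a joint concavity property. A single supporting hyperplane therefore compares all slices with affine ones, and the resulting domain can be compared with a cone. Our addition is to measure the loss in these two comparisons. If the loss is large, we gain directly. If it is small, the central slice must be almost affine on an interval whose length produces the factor $\sqrt{\mu\log\mu}$.

In Section 2 we state and prove Theorem \ref{main}, an integral inequality for central sections. In Section 3 we deduce (\ref{answer}) and construct the nearly extremal bodies. In Section 4 we show that every central section contains a large centered convex body, and apply this to maximal sections and to the convex intersection body of Meyer and Reisner \cite{MR}.

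\section{An Integral Inequality for Central Sections}

Besides the Brunn--Minkowski inequality, we use the functional form of Gr\"unbaum's inequality \cite{G}: a log-concave probability density gives mass at least $1/e$ to every closed halfspace containing its barycenter (Lemma 2.2.6 in \cite{BGVV}). By separation,
\begin{align}\label{contains}
\mbox{a convex set of mass greater than $1-1/e$ contains the barycenter.}
\end{align}

\begin{thm}\label{main}
There is an absolute constant $c>0$ with the following property. Let $K\subset\R^n$ be a centered convex body, let $E$ be a subspace of dimension $1\leq k\leq n-1$, and put $L=K\cap E$. Then, for every $z$ in the relative interior of $L^\circ$,
\begin{align*}
\Psi:=\frac{1}{\vol_k(L)}\int_L\frac{dy}{(1-\langle z,y\rangle)^{k+1}}\geq c\sqrt{\mu\log\mu}\left(\frac{k}{n+1}\right)^k .
\end{align*}
\end{thm}

In this section $K$, $E$, and $z$ are fixed. Write $z=\zeta\theta$, with $\zeta\geq0$ and $\theta$ a unit vector in $E$. Set
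\begin{align*}
m:=n-k,\qquad N:=n+1,\qquad \sigma:=\frac kN,\qquad G:=\sqrt{\frac{k(m+1)}{N}} .
\end{align*}
Since $N=k+(m+1)$, we have
\begin{align}\label{G}
\mu/4\leq G^2\leq\min\{k,m+1\}\leq\mu .
\end{align}

We will need the beta density $b$ and an associated function $j$, defined on $(0,1)$ by
\begin{align*}
b(s):=\frac{\Gamma(N)}{\Gamma(k)\Gamma(m+1)}s^{k-1}(1-s)^m,\qquad j(s):=s(1-s)b(s).
\end{align*}
The density $b$ has mean $\sigma$ and variance at most $G^2/N^2$. Differentiation gives
\begin{align}\label{jprime}
j'(s)=(k-Ns)b(s).
\end{align}

\begin{lem}\label{beta}
If $|u|\leq G/2$, then
\begin{align*}
\frac G3e^{-2u^2}\leq j\Big(\sigma+\frac{uG}{N}\Big)\leq\frac G2e^{-2u^2/9}.
\end{align*}
\end{lem}

\begin{proof}
Stirling's formula states that $\Gamma(x)=\sqrt{2\pi}\,x^{x-1/2}e^{-x+\vartheta(x)}$ with $0<\vartheta(x)<1/(12x)$. Thus
\begin{align*}
j(\sigma)=\frac{G}{\sqrt{2\pi}}\,e^{\vartheta(N)-\vartheta(k)-\vartheta(m+1)}\in[G/3,G/2].
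\end{align*}
We have $j'(\sigma)=0$, and $-(\log j)''(s)=k/s^2+(m+1)/(1-s)^2$ equals $N^2/G^2$ at $s=\sigma$. For $|s-\sigma|\leq G^2/(2N)$, both $s/\sigma$ and $(1-s)/(1-\sigma)$ lie in $[1/2,3/2]$, by (\ref{G}). Hence $-(\log j)''$ lies between $4N^2/(9G^2)$ and $4N^2/G^2$ on this interval. Integrate twice.
\end{proof}

\subsection{Comparing the slices with affine slices}

For $x\in K|E^\perp$, let
\begin{align*}
K_x:=\{y\in E:x+y\in K\},\qquad \rho(x):=\left(\frac{\vol_k(K_x)}{\vol_k(L)}\right)^{1/k}.
\end{align*}
The function $\rho$ is concave, and $\rho(o)=1$. Consider the convex body
\begin{align*}
\Omega:=\{(x,s):x\in K|E^\perp,\ 0\leq s\leq\rho(x)\}\subset E^\perp\times\R .
\end{align*}
For $(x,s)\in\Omega$, let $Q(x,s)$ be the largest number $\tau$ for which the cap
\begin{align*}
K_x\cap\{y:\langle y,\theta\rangle\geq\tau\}
\end{align*}
is non-empty and has volume at least $s^k\vol_k(L)$. A convex combination of two such caps lies in the cap with the correspondingly combined values of $x$ and $\tau$. By the Brunn--Minkowski inequality, $Q$ is concave on $\Omega$.

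Let $X$ be the projection onto $E^\perp$ of a uniform random point of $K$. Let $U$ be uniform on $(0,1)$ and independent of $X$, and put $S:=\rho(X)U^{1/k}$. Then $(X,S)$ has a density on $\Omega$ proportional to $s^{k-1}$, which is log-concave. If $\rho(x)>0$, then $Q(x,\rho(x)U^{1/k})$ is distributed as $\langle y,\theta\rangle$ for $y$ uniform in $K_x$. Since $K$ is centered,
\begin{align}\label{centered}
\EE X=o,\qquad \EE\,Q(X,S)=0 .
\end{align}
Write $q(s):=Q(o,s)$. This is a strictly decreasing concave function on $[0,1]$, and
\begin{align}\label{Psi}
\Psi=\int_0^1\frac{ks^{k-1}\,ds}{(1-\zeta q(s))^{k+1}} .
\end{align}

Let $s_0\in(0,1)$ be the zero of $q$. The point $(o,s_0)$ is interior to $\Omega$, so there are $v\in E^\perp$ and $\beta\in\R$ with
\begin{align*}
Q(x,s)\leq A(x,s):=\langle v,x\rangle+\beta(s_0-s)\qquad\mbox{on }\Omega .
\end{align*}
Here $\beta>0$, because $q>0$ on $[0,s_0)$. The gap $\Delta:=A-Q$ is convex and non-negative, and it vanishes at $(o,s_0)$. Define
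\begin{align*}
\bar s:=\EE S,\qquad t:=N\bar s-k,\qquad \delta:=Ns_0-k .
\end{align*}
By (\ref{centered}),
\begin{align}\label{gap}
0\leq\EE\,\Delta(X,S)=\beta(s_0-\bar s)=\frac{\beta(\delta-t)}{N}.
\end{align}

\subsection{Comparing the domain with a cone}

Let $\Omega_s:=\{x:(x,s)\in\Omega\}$. Since $\Omega$ is convex and contains $(o,1)$, the sets
\begin{align*}
D_s:=\frac{1}{1-s}\,\Omega_s,\qquad 0\leq s<1,
\end{align*}
increase with $s$. On $(0,1)$, the density of $S$ is $b(s)w(s)$, where $w(s)$ is a constant multiple of $\vol_m(D_s)$. In particular, $w$ is non-decreasing. There may also be mass on $[1,\infty)$. As $b$ has mean $\sigma$,
\begin{align}\label{t}
t=\int_0^1(Ns-k)\,b(s)\big(w(s)-w(\sigma)\big)\,ds+\EE\big[(NS-k)\mathbf 1_{\{S\geq1\}}\big].
\end{align}
Both integrands are non-negative. Together with (\ref{gap}), this shows that
\begin{align*}
0\leq t\leq\delta .
\end{align*}
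Because $q\geq0$ on $[0,s_0]$, formula (\ref{Psi}) gives
\begin{align}\label{basic}
\Psi\geq s_0^k=\sigma^k(1+\delta/k)^k\geq\sigma^k .
\end{align}
So far we have only recovered (\ref{MSZ}), whose left-hand side is $s_0^k$.

Let $G_0$ be a large absolute constant. If $G<G_0$, then $\mu$ is bounded and (\ref{basic}) proves Theorem \ref{main}. If $G\geq G_0$ and $\delta\geq G^{1/4}$, then (\ref{basic}) gives $\Psi\geq2^{G^{1/4}}\sigma^k$, which is again enough. For the rest of the section we assume
\begin{align}\label{small}
G\geq G_0,\qquad 0\leq t\leq\delta<G^{1/4},\qquad\mbox{and put}\qquad a:=\tfrac12\sqrt{\log G}.
\end{align}
The phrase ``for large $G_0$'' will refer to (\ref{small}) and to the bounds $k\geq G^2$ and $m+1\geq G^2$.

We now dilate $\Omega$ about $(o,1)$. Set
\begin{align*}
\eta:=\frac{aG}{4(m+1)}<1,\qquad x_\pm:=(1\pm\eta)x,\qquad s_\pm:=1-(1\pm\eta)(1-s).
\end{align*}

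\begin{lem}\label{cone}
With probability at least $0.9$, both $(X_+,S_+)$ and $(X_-,S_-)$ belong to $\Omega$ and have positive last coordinate.
\end{lem}

\begin{proof}
Put $\sigma_1:=\sigma-aG/N>0$ and $\sigma_2:=\sigma+G/N<1$. We restrict the integral in (\ref{t}) first to $(0,\sigma_1)$ and then to $(\sigma_2,1)$. By (\ref{jprime}) and Lemma \ref{beta},
\begin{align*}
w(\sigma)-w(\sigma_1)\leq\frac{t}{j(\sigma_1)}\leq\frac{3t}{\sqrt G},\qquad
w(\sigma_2)-w(\sigma)\leq\frac{t}{j(\sigma_2)}\leq\frac{3e^2t}{G}.
\end{align*}
For $s\geq\sigma_2$ we have $Ns-k\geq G$, so (\ref{t}) also gives
\begin{align*}
\int_{\sigma_2}^1b(s)\big(w(s)-w(\sigma)\big)\,ds+\mathbb P(S\geq1)\leq\frac tG .
\end{align*}
Consequently,
\begin{align*}
1-w(\sigma)=\int_0^1b(s)\big(w(s)-w(\sigma)\big)\,ds+\mathbb P(S\geq1)\leq\frac{(3e^2+1)t}{G}.
\end{align*}
Hence $w(\sigma_1)\geq0.95$ for large $G_0$.

Since the sets $D_s$ increase, $\Omega$ contains the cone
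\begin{align*}
\Omega':=\{(x,s):\sigma_1\leq s<1,\ x\in(1-s)D_{\sigma_1}\}.
\end{align*}
Let $I$ be the interval $|s-\sigma|\leq aG/(2N)$. By Chebyshev's inequality,
\begin{align*}
\mathbb P\big((X,S)\in\Omega',\ S\in I\big)=w(\sigma_1)\int_Ib(s)\,ds\geq0.95\Big(1-\frac4{a^2}\Big)\geq0.9
\end{align*}
for large $G_0$. Suppose $(x,s)\in\Omega'$ and $s\in I$. Then $1-s\leq2(m+1)/N$, so that $|s_\pm-s|\leq aG/(2N)$ and $\sigma_1\leq s_\pm<1$. Moreover, $x_\pm/(1-s_\pm)=x/(1-s)\in D_{\sigma_1}$. Therefore $(x_\pm,s_\pm)\in\Omega'$.
\end{proof}

\subsection{The central slice is almost affine}

Put
\begin{align*}
\lambda:=2^{-1/k},\qquad h:=\eta(1-\bar s).
\end{align*}
For large $G_0$ we have $1-\bar s=(m+1-t)/N\geq(m+1)/(2N)$, whence
\begin{align}\label{h}
h\geq\frac{aG}{8N}.
\end{align}

\begin{lem}\label{flat}
The two points $\big(o,\lambda(\bar s\pm h)\big)$ belong to the convex set
\begin{align*}
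W:=\Big\{(x,s)\in\Omega:\ \Delta(x,s)\leq\frac{40\beta(\delta+2)}{N}\Big\}.
\end{align*}
\end{lem}

\begin{proof}
For $(x,s)\in\Omega$, define
\begin{align*}
\tilde s:=\big(\rho(x)^k-s^k/2\big)^{1/k}\geq\lambda s,\qquad
R(x,s):=\Delta(x,\tilde s)+\beta(\tilde s-\lambda s)\geq0 .
\end{align*}
Suppose that $(x_\pm,s_\pm)\in\Omega$ and $s_\pm>0$. We claim that
\begin{align}\label{twosided}
\Delta(x_+,\lambda s_+)+\Delta(x_-,\lambda s_-)\leq2R(x,s).
\end{align}
To see this, we apply the Brunn--Minkowski inequality to the complements of the caps. Let $\tau_\pm:=Q(x_\pm,\lambda s_\pm)$ and $\tau:=(\tau_++\tau_-)/2$. The sets $K_{x_\pm}\cap\{\langle y,\theta\rangle\leq\tau_\pm\}$ have volumes
\begin{align*}
\big(\rho(x_\pm)^k-s_\pm^k/2\big)\vol_k(L)\geq\tfrac12s_\pm^k\vol_k(L).
\end{align*}
Their Minkowski average lies in $K_x\cap\{\langle y,\theta\rangle\leq\tau\}$ and has volume at least $\frac12s^k\vol_k(L)$. So $K_x\cap\{\langle y,\theta\rangle\geq\tau\}$ has volume at most $\tilde s^k\vol_k(L)$. As $0<\tilde s<\rho(x)$, this means that $\tau\geq Q(x,\tilde s)$. Since $A$ is affine, the left-hand side of (\ref{twosided}) equals
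\begin{align*}
2A(x,\lambda s)-2\tau\leq2A(x,\lambda s)-2Q(x,\tilde s)=2R(x,s).
\end{align*}
This proves the claim.

Next we estimate $\EE R(X,S)$. We have $\tilde S=\rho(X)(1-U/2)^{1/k}$, and $1-U/2$ is uniform on $(1/2,1)$. Therefore, by (\ref{gap}),
\begin{align*}
\EE\,\Delta(X,\tilde S)\leq2\,\EE\,\Delta(X,S)\leq\frac{2\beta\delta}{N}.
\end{align*}
Also $\EE\rho(X)=(1+1/k)\bar s$, $1-\lambda\leq1/k$, and $\bar s\leq2k/N$. These give
\begin{align*}
\EE(\tilde S-\lambda S)\leq\Big(1+\frac1k-\lambda\Big)\bar s\leq\frac4N .
\end{align*}
Thus $\EE\,[2R(X,S)]\leq4\beta(\delta+2)/N$.

Both terms on the left of (\ref{twosided}) are non-negative. By Markov's inequality and Lemma \ref{cone}, each of the random vectors $(X_\pm,\lambda S_\pm)$ lies in $W$ with probability at least $0.8$. Each is an invertible affine image of $(X,S)$, and so has a log-concave density. Their barycenters are $\big(o,\lambda(\bar s\mp h)\big)$, and (\ref{contains}) finishes the proof.
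\end{proof}

\subsection{Evaluating the integral}

By (\ref{h}), for large $G_0$,
\begin{align*}
0\leq s_0-\lambda\bar s=(s_0-\bar s)+(1-\lambda)\bar s\leq\frac{\delta+2}{N}\leq\frac h4 .
\end{align*}
Since $\lambda\geq1/2$, the interval $[\lambda(\bar s-h),\lambda(\bar s+h)]$ contains $[s_0-h/4,s_0+h/4]$. Put
\begin{align*}
r:=\frac{h}{4(\delta+2)}\geq\frac{aG}{32N(\delta+2)},\qquad s_1:=s_0-\frac{40}{N}.
\end{align*}
The function $\Delta(o,\cdot)$ is convex and vanishes at $s_0$. Lemma \ref{flat} therefore gives $\Delta(o,s)\leq40\beta/N$ for $|s-s_0|\leq r$. For large $G_0$ we have $40/N\leq r/2$. Hence $[s_1-r/2,s_1+r/2]\subset[0,1]$, and
\begin{align*}
q(s)\geq\beta(s_1-s)\qquad\mbox{whenever}\qquad|s-s_1|\leq r/2 .
\end{align*}

Substitute $s=s_1(1+u)$ in (\ref{Psi}), and write $\alpha:=\zeta\beta s_1\geq0$ and $u_0:=r/(2s_1)\leq1$. For $|u|\leq u_0$,
\begin{align*}
0<1-\zeta q(s)\leq1+\alpha u .
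\end{align*}
If $\alpha\leq1$, we integrate only over $u\in(0,u_0)$. If $\alpha>1$, we integrate only over $u\in(-u_0,0)$. In both cases $1+\alpha u\leq1+u\leq2$ on the chosen interval. It follows that
\begin{align*}
\Psi\geq ks_1^k\int\frac{du}{(1+u)^2}\geq\frac{ks_1^ku_0}{4}=\frac{ks_1^{k-1}r}{8}\geq\frac{\sigma s_1^{k-1}aG}{256(\delta+2)} .
\end{align*}
Finally, $k\geq80$ for large $G_0$, so
\begin{align*}
\Big(\frac{s_1}{\sigma}\Big)^{k-1}=\Big(1+\frac{\delta-40}{k}\Big)^{k-1}\geq\Big(1-\frac{40}k\Big)^{k-1}\Big(1+\frac\delta k\Big)^{k-1}\geq e^{-80}\Big(1+\frac\delta2\Big).
\end{align*}
We obtain $\Psi\geq2^{-9}e^{-80}\,aG\,\sigma^k$. By (\ref{G}), $aG$ has the order $\sqrt{\mu\log\mu}$, and Theorem \ref{main} is proved.

\section{Volume Products of Sections and Projections}

Let $L$ be a convex body in $E$ with $o$ in its relative interior, and let $z$ be in the relative interior of $L^\circ$. The map $y\mapsto y/(1-\langle z,y\rangle)$ carries $L$ onto $(L^\circ-z)^\circ$. Computing its Jacobian gives the known formula (see \cite{MW})
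\begin{align}\label{polar}
\vol_k\big((L^\circ-z)^\circ\big)=\int_L\frac{dy}{(1-\langle z,y\rangle)^{k+1}} .
\end{align}

\begin{cor}\label{product}
There are absolute constants $c,C>0$ such that the following hold for all $1\leq k\leq n-1$ and all $k$-dimensional subspaces $E\subset\R^n$.
\begin{itemize}
\item If $K$ or $K^\circ$ is centered, then
\begin{align*}
\max\big\{P(K\cap E),\,P(K|E)\big\}\leq\frac{C\kappa_k^2}{\sqrt{\mu\log\mu}}\left(\frac{n+1}{k}\right)^k .
\end{align*}
\item There is a centered convex body $K$ with $K\cap E=K|E$ and
\begin{align*}
P(K\cap E)\geq\frac{c\,\kappa_k^2}{\sqrt{\mu\log\mu}}\left(\frac{n+1}{k}\right)^k .
\end{align*}
\end{itemize}
\end{cor}

\begin{proof}
Suppose $K$ is centered. Put $L=K\cap E$, and let $z$ be the Santal\'o point of $L^\circ$. Then (\ref{BS}) and (\ref{polar}) give $P(L)\Psi\leq\kappa_k^2$, so Theorem \ref{main} bounds $P(K\cap E)$.

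Now replace each section of $K$ parallel to $E^\perp$ by the ball of the same volume with center in $E$. The result is a centered convex body whose intersection with $E$ is $K|E$. So the same bound holds for $P(K|E)$. If $K^\circ$ is centered, use $P(K\cap E)=P(K^\circ|E)$ and $P(K|E)=P(K^\circ\cap E)$.

For the lower bound, identify $E$ with $\R\times\R^{k-1}$ and keep the notation $m$, $N$, $\sigma$, $G$, $b$, $j$ of Section 2. For $0\leq\varepsilon<\sigma$, consider
\begin{align*}
K_\varepsilon:=\big\{(x,s,y)\in E^\perp\times\R\times\R^{k-1}:\ \varepsilon\leq s\leq1,\ |y|\leq s,\ |x|\leq1-s\big\}.
\end{align*}
Its $s$-marginal is proportional to $b$ on $[\varepsilon,1]$. Let $(o,\bar s,o)$ be its centroid. By (\ref{jprime}) and Gr\"unbaum's inequality for $b$,
\begin{align}\label{shift}
0\leq N\bar s-k=\frac{j(\varepsilon)}{\int_\varepsilon^1b(s)\,ds}\leq e\,j(\varepsilon),
\end{align}
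where $j(0)=0$. Let $K$ be the centered translate of $K_\varepsilon$. Then $L:=K\cap E=K|E$ is a truncated circular cone, and
\begin{align*}
\vol_k(L)=\frac{\kappa_{k-1}(1-\varepsilon^k)}{k}\geq\frac{\kappa_{k-1}}{2k}.
\end{align*}
The polar $L^\circ$ contains the origin, the point $\big(-1/(\bar s-\varepsilon),o\big)$, and the ball $\{(-1/\bar s,y):|y|\leq1/\bar s\}$. The convex hull of these sets has volume $\kappa_{k-1}\bar s^{\,1-k}/\big(k(\bar s-\varepsilon)\big)$. Using the standard estimate $\kappa_k/\kappa_{k-1}\leq\sqrt{2\pi/k}$, we get
\begin{align}\label{lower}
P(L)\geq\frac{\kappa_k^2\,\bar s^{\,1-k}}{4\pi k(\bar s-\varepsilon)} .
\end{align}

Suppose $G$ exceeds a large absolute constant. Take $\varepsilon=\sigma-uG/N$ with $u=3\sqrt{\log G}\leq G/2$. Lemma \ref{beta} gives $j(\varepsilon)\leq1/(2G)$, and (\ref{shift}) then gives $\bar s\leq(k+1)/N$. So $\bar s^{\,k-1}\leq e\sigma^{k-1}$ and $\bar s-\varepsilon\leq(uG+1)/N$. By (\ref{lower}),
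\begin{align*}
P(L)\geq\frac{\kappa_k^2\,\sigma^{-k}}{4\pi e\,(3G\sqrt{\log G}+1)},
\end{align*}
as required.

Otherwise, one of $k$ and $m$ is bounded by an absolute constant. If it is $k$, take $\varepsilon=0$. Then $\bar s=\sigma$, and (\ref{lower}) gives $P(L)\geq\kappa_k^2\sigma^{-k}/(4\pi k)$. If it is $m$, then $\sigma^{-k}\leq e^{m+1}$ is bounded, and we take $K$ to be a ball.
\end{proof}

The same examples show that Theorem \ref{main} is sharp up to the value of $c$, since $P(L)\Psi\leq\kappa_k^2$ when $z$ is the Santal\'o point of $L^\circ$.

\begin{rem}\label{cones}
The choice $\varepsilon=0$ gives equality in (\ref{MSZ}). In this case $L^\circ$ is a cone of height $1/(\sigma(1-\sigma))$ over a ball of radius $1/\sigma$, so
\begin{align*}
P(L)=\frac{\kappa_{k-1}^2}{kG^2}\,\sigma^{-k}.
\end{align*}
This has the order $\kappa_k^2\sigma^{-k}/\mu$. Cutting off the tip of the cone increases the volume product by a factor of order $\sqrt{\mu/\log\mu}$.
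\end{rem}

\section{Maximal Sections}

For a centered convex body $K$, put
\begin{align*}
V(K,E):=\max_{x\in E^\perp}\vol_k\big(K\cap(x+E)\big).
\end{align*}
Makai and Martini \cite{MM}, for $k=1$ and $k=n-1$, and Fradelizi \cite{F}, for all $k$, proved that
\begin{align}\label{Fr}
\vol_k(K\cap E)\geq\left(\frac{k+1}{n+1}\right)^kV(K,E).
\end{align}
The construction of Section 2 shows that a centered part of the section already has this much volume.

\begin{thm}\label{subset}
Let $K\subset\R^n$ be a centered convex body, and let $E$ be a subspace of dimension $1\leq k\leq n-1$. Then $K\cap E$ contains a centered $k$-dimensional convex body $L'$ with
\begin{align*}
\vol_k(L')\geq\left(\frac{k+1}{n+1}\right)^kV(K,E).
\end{align*}
One can take $L'$ to be the intersection of $K\cap E$ with a halfspace.
\end{thm}

\begin{proof}
We use the notation of Section 2.1, with an arbitrary unit vector $\theta\in E$. Let $\rho$ attain its maximum $\rho_0$ at $x_0$. The proof that $t\geq0$ in (\ref{t}) used only the convexity of $\Omega$ and the fact that $(o,1)\in\Omega$. Apply it to the image of $\Omega$ under $(x,s)\mapsto(x-x_0,s/\rho_0)$. This gives $\EE S\geq k\rho_0/N$, and so
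\begin{align*}
\bar\rho:=\EE\rho(X)=\frac{k+1}{k}\,\EE S\geq\frac{k+1}{N}\,\rho_0 .
\end{align*}
Since $\rho$ is concave and $\EE X=o$, we have $\bar\rho\leq1$. Since $Q$ is concave, $q(u\bar\rho)\geq\EE\,Q(X,u\rho(X))$ for $0<u<1$. Integrating against $ku^{k-1}\,du$ and using (\ref{centered}), we find that
\begin{align*}
\int_0^{\bar\rho}q(s)\,ks^{k-1}\,ds\geq0 .
\end{align*}

For $z\in E$, define $J(z):=\int_L\max\{1+\langle z,y\rangle,0\}\,dy$. If $z=\zeta\theta$ with $\zeta\geq0$, then
\begin{align*}
J(z)\geq\vol_k(L)\int_0^{\bar\rho}\big(1+\zeta q(s)\big)ks^{k-1}\,ds\geq\bar\rho^{\,k}\vol_k(L)\geq\left(\frac{k+1}{N}\right)^kV(K,E).
\end{align*}
The function $J$ is differentiable. It tends to infinity with $|z|$, because $o$ is in the relative interior of $L$. Let $z$ be a minimizer, and put $L':=\{y\in L:1+\langle z,y\rangle\geq0\}$. Then $\int_{L'}y\,dy=\nabla J(z)=o$. Hence $L'$ is centered and $\vol_k(L')=J(z)$.
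\end{proof}

\begin{cor}\label{exact}
Under the hypotheses of Theorem \ref{subset},
\begin{align*}
V(K,E)\,\vol_k(K^\circ|E)\leq\kappa_k^2\left(\frac{n+1}{k+1}\right)^k .
\end{align*}
Equality holds if and only if $K\cap E$ is a centered ellipsoid and equality holds in (\ref{Fr}). Such bodies exist for all $n$ and $k$.
\end{cor}

\begin{proof}
We have $K^\circ|E=L^\circ\subset(L')^\circ$, and (\ref{BS}) applies to $L'$. This and Theorem \ref{subset} give the inequality. Equality forces $L=L'$ to be an ellipsoid of volume $\big(\frac{k+1}{N}\big)^kV(K,E)$, and the converse is clear.

For an example, fix a unit vector $\omega\in E^\perp$. Let $B$ and $B'$ be the unit balls of $E$ and $E^\perp\cap\omega^\perp$, and take
\begin{align}\label{example}
K=\operatorname{conv}\Big(B-\frac{m}{N}\,\omega,\ B'+\frac{k+1}{N}\,\omega\Big).
\end{align}
On this body, the coordinate $\tau=\frac{k+1}{N}-\langle\cdot,\omega\rangle$ has density proportional to $\tau^k(1-\tau)^{m-1}$ on $[0,1]$, with mean $(k+1)/N$. So $K$ is centered. Also $K\cap E=\frac{k+1}{N}B$ and $V(K,E)=\kappa_k$.
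\end{proof}

Three star bodies record the hyperplane sections of a centered body $K$. In a unit direction $u$, the radial function of the {\it intersection body} $I(K)$ is $\vol_{n-1}(K\cap u^\perp)$, and that of the {\it cross-section body} $C(K)$ is $V(K,u^\perp)$. The radial function of the {\it convex intersection body} $CI(K)$ is the minimum over $z$ of (\ref{polar}), with $L=K\cap u^\perp$ and $k=n-1$.

Meyer and Reisner \cite{MR} showed that $CI(K)$ is convex and lies in $I(K)$. They asked whether $cI(K)\subset CI(K)$ for an absolute constant $c>0$, and this was confirmed in \cite{FMY}. Inserting (\ref{MSZ}) into the proof in \cite{FMY} gives the value $\big(\frac{n-1}{n+1}\big)^{n-1}$, which tends to $e^{-2}$. The next result has a constant larger than $e^{-1}$, and it applies to the larger body $C(K)$.

\begin{cor}
For every centered convex body $K\subset\R^n$, $n\geq2$,
\begin{align*}
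\left(\frac{n}{n+1}\right)^{n-1}C(K)\subset CI(K)\subset I(K)\subset C(K).
\end{align*}
The constant in the first inclusion cannot be increased.
\end{cor}

\begin{proof}
Let $L'\subset K\cap u^\perp$ be given by Theorem \ref{subset}. The integrand in (\ref{polar}) is positive and convex, and it equals $1$ at the centroid of $L'$. By Jensen's inequality, the integral is at least $\vol_{n-1}(L')$. This proves the first inclusion. For the body (\ref{example}) with $k=n-1$, the radial functions of $I(K)$ and $\big(\frac n{n+1}\big)^{n-1}C(K)$ agree at $\omega$, so the constant is sharp.
\end{proof}

\begin{rem}
Theorem \ref{subset} transfers inequalities for centered bodies to central sections. For example, Gr\"unbaum's inequality gives $\vol_k(L'\cap\theta^+)\geq\big(\frac{k}{k+1}\big)^k\vol_k(L')$, which returns (\ref{MSZ}) with its sharp constant.
\end{rem}

\begin{thebibliography}{00}

\bibitem{BGVV} {\sc S.~Brazitikos, A.~Giannopoulos, P.~Valettas, and B.-H.~Vritsiou}, {\em Geometry of Isotropic Convex Bodies}, American Mathematical Society, Providence, RI, 2014.

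\bibitem{F} {\sc M.~Fradelizi}, {\em Sections of convex bodies through their centroid}, Arch. Math. {\bf 69} (1997), 515--522.

\bibitem{FMY} {\sc M.~Fradelizi, M.~Meyer, and V.~Yaskin}, {\em On the volume of sections of a convex body by cones}, Proc. Amer. Math. Soc. {\bf 145} (2017), 3153--3164.

\bibitem{G} {\sc B.~Gr\"unbaum}, {\em Partitions of mass-distributions and of convex bodies by hyperplanes}, Pacific J. Math. {\bf 10} (1960), 1257--1261.

\bibitem{KM} {\sc B.~Klartag and V.~Milman}, {\em Rapid Steiner symmetrization of most of a convex body and the slicing problem}, Combin. Probab. Comput. {\bf 14} (2005), 829--843.

\bibitem{MM} {\sc E.~Makai, Jr. and H.~Martini}, {\em The cross-section body, plane sections of convex bodies and approximation of convex bodies, I}, Geom. Dedicata {\bf 63} (1996), 267--296.

\bibitem{MNRY} {\sc M.~Meyer, F.~Nazarov, D.~Ryabogin, and V.~Yaskin}, {\em Gr\"unbaum-type inequality for log-concave functions}, Bull. Lond. Math. Soc. {\bf 50} (2018), 745--752.

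\bibitem{MP} {\sc M.~Meyer and A.~Pajor}, {\em On the Blaschke--Santal\'o inequality}, Arch. Math. {\bf 55} (1990), 82--93.

\bibitem{MR} {\sc M.~Meyer and S.~Reisner}, {\em The convex intersection body of a convex body}, Glasg. Math. J. {\bf 53} (2011), 523--534.

\bibitem{MW} {\sc M.~Meyer and E.~Werner}, {\em The Santal\'o-regions of a convex body}, Trans. Amer. Math. Soc. {\bf 350} (1998), 4569--4591.

\bibitem{MSZ} {\sc S.~Myroshnychenko, M.~Stephen, and N.~Zhang}, {\em Gr\"unbaum's inequality for sections}, J. Funct. Anal. {\bf 275} (2018), 2516--2537.

\bibitem{V} {\sc B.-H.~Vritsiou}, {\em Regular ellipsoids and a Blaschke--Santal\'o-type inequality for projections of non-symmetric convex bodies}, J. Funct. Anal. {\bf 286} (2024), 110414.

\bibitem{RH} {\em A quantitative reverse Harg\'e inequality and applications in convex geometry}, preprint, arXiv:2612.43060.

\end{thebibliography}
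\end{document}
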